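\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
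\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\LARGE\bf Spectral gap criteria for property~(T)\\[0.5ex] of tensor categories without triangles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The \.Zuk-type criterion of Vaes and Valvekens derives property~(T) for a rigid $C^*$-tensor category from relations of length three. We extend it to relations of length four, with the same formula for the Kazhdan constant. We then give a second criterion, for the category generated by $u\bar u$, in terms of Laplacians in the endomorphism algebras of $u\bar u$ and $\bar uu$. When these algebras have dimension at least three and $d(u)$ is large, any fixed spectral gap above $1/2$ implies property~(T), except for the representation categories of the projective orthogonal and symplectic groups. The constant $1/2$ is optimal. We also obtain an explicit threshold valid in all dimensions, and a criterion that only involves fusion rules and dimensions.
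\end{abstract}

\section{Introduction}

Property~(T) for rigid $C^*$-tensor categories was introduced by Popa and Vaes \cite{PV}. It governs property~(T) for standard invariants of subfactors \cite{Pop} and for discrete quantum groups of Kac type \cite{Fim}. It is hard to verify, because the admissible representations of a fusion algebra are rarely known. Arano's analysis of $q$-deformations \cite{Ara} is one of the few cases where they are understood.

Vaes and Valvekens \cite[Theorem A]{VV} found a finite-dimensional test, modelled on the criterion of \.Zuk \cite{Zuk} and Ballmann--\'Swi\k{a}tkowski \cite{BS}. They attach a Laplacian to a finite symmetric generating set $S$ and prove that a spectral gap above $1/2$ implies property~(T). Later, Das, Ghosh and Ghosh \cite{DGG} extended Ozawa's sum of squares characterization \cite{Oza} to tensor categories. That condition is necessary and sufficient, but it comes with no bound on the size of a certificate.

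The Laplacian of \cite{VV} is built from triangles, i.e.\ from invariant vectors in $\al_1\al_2\al_3$ with $\al_j\in S$. It gives no information when there are none, as for the generating bimodule of a subfactor, whose relations all have even length. Our first result adds squares to the criterion.

\begin{letterthm}[see Theorem \ref{thm:squares}]\label{thm:A}
Let $\cC$ be a rigid $C^*$-tensor category with finite symmetric generating set $S$. Give the triangles a constant weight, and give each square a weight that depends only on its first diagonal. These weights define a Laplacian $\Delta$ on a finite-dimensional Hilbert space. If $\ker\Delta$ is one-dimensional and the smallest nonzero eigenvalue satisfies $\lambda_1>1/2$, then $\cC$ has property~(T), with Kazhdan pair $(S,2-\lambda_1^{-1})$.
\end{letterthm}

Giving all squares weight zero recovers \cite[Theorem A]{VV}. At the other extreme, we get the following statement about groups, for which we know no earlier reference. Join $s,t\in S$ by an edge of weight $|sS\cap tS|$, loops included. If the normalized Laplacian of this graph has spectral gap above $2/3$, the group has property~(T). For $\ZZ^d$ the gap is exactly $2/3$.

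Our second result concerns the category $\cC_u$ generated by $u\bar u$. Here $u$ is an object of a tensor category or the generating bimodule of a subfactor. Every nontrivial irreducible subobject of $u\bar u$ or $\bar uu$ defines a Laplacian, see \eqref{eq:orbital}. These Laplacians generalize those of the orbital graphs of a permutation group. Let $\lambda_1(u)$ be the smallest of their spectral gaps.

\begin{letterthm}[see Theorem \ref{thm:main}]\label{thm:B}
For every $\eta>0$ there is a constant $\delta_0(\eta)$ with the following property. Let $u$ be irreducible with $\delta=d(u)$ and $\dim(u\bar u,u\bar u)\geq3$. Assume that
$$\text{\rm (a)}\quad \lambda_1(u)>\frac{2\delta}{3(\delta-1)}\qquad\text{or}\qquad\text{\rm (b)}\quad\lambda_1(u)\geq\frac12+\eta\;\text{ and }\;\delta\geq\delta_0(\eta)\;.$$
Then either $\cC_u$ has property~(T), or $N=\delta$ is an integer and $\cC_u$ is the representation category of $\mathrm{PO}(N)$, $\mathrm{PSO}(N)$ or $\mathrm{PSp}(N)$.
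\end{letterthm}

The listed exceptions do not have property~(T). The constant $1/2$ in (b) is optimal, since (b) fails for $\eta=0$. The strict inequality in (a) cannot be relaxed: equality holds for the $27$-dimensional representation of $E_6$ and for the half-spin representations of $\mathrm{Spin}(10)$.

Theorem \ref{thm:main} is more general than Theorem \ref{thm:B}. It allows reducible $u$, and it only needs a subalgebra of $(u\bar u,u\bar u)$, so that the intertwiner spaces need not be determined. We apply this to quantum automorphism groups of strongly regular graphs in Corollary \ref{cor:srg}.

As noted in \cite[Remark 3.1]{VV}, the Laplacian of \cite{VV} cannot be computed from fusion rules and dimensions. Theorem \ref{thm:B} gives a criterion that uses nothing else.

\begin{lettercor}\label{cor:C}
Let $u$ be irreducible with $\delta=d(u)$ and $\dim(u\bar u,u\bar u)\geq3$. Let $D$ be the smallest dimension of a nontrivial irreducible subobject of $u\bar u$ or $\bar uu$. The conclusion of Theorem \ref{thm:B} holds if $D>3(\delta-1)$. For every $\eta>0$, it also holds if $D\geq(2+\eta)\delta$ and $\delta$ is large enough. The constant $2$ is optimal.
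\end{lettercor}

Several ideas in the proofs come from elsewhere. The passage from the failure of property~(T) to a harmonic cocycle is the method of Mok, Korevaar--Schoen and Shalom \cite{Mok,KS,Sha}. Cocycles with values in a half-braiding are used in \cite[Section 7]{KRVV}. For graphs, Lemma \ref{lem:square} is an average over the common neighbours of two vertices, a device familiar from Bakry--\'Emery curvature \cite{CLP}. Corollary \ref{cor:C} uses the multiplicity argument of Sarnak and Xue \cite{SX}. The final identification of the compact group follows the proof of Larsen's alternative \cite{Kat}.

\section{Preliminaries}

\subsection{Rigid $C^*$-tensor categories}

We use the notation of \cite[Section 2]{VV}. The unit object is $\eps$ and $(Y,X)$ is the space of morphisms $X\to Y$. We fix standard solutions $s_X\in(X\bar X,\eps)$ and $t_X=s_{\bar X}$. The categorical trace is $\Tr$, and $\|x\|_2^2=\Tr(x^*x)$. Frobenius reciprocity preserves this norm.

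We also use rigid $C^*$-$2$-categories $\cB=(\cB_{ij})_{i,j\in\{0,1\}}$ with irreducible units that are generated by one $u\in\cB_{01}$, and we call their $1$-morphisms objects. We put $\cC_u=\cB_{00}$ and $\delta=d(u)$. An object of a rigid $C^*$-tensor category, an extremal finite index subfactor and a connected Q-system each give rise to such a $2$-category.

For $v\in\{u,\bar u\}$, the Fourier transform is the unitary
$$\cF:(v\bar v,v\bar v)\to(\bar vv,\bar vv):\cF(x)=(1\ot1\ot t_v^*)(1\ot x\ot1)(t_v\ot1\ot1)\;.$$
It satisfies $\cF(x)^*=\cF^{-1}(x^*)$, and $\cF^2$ is an involutive $*$-anti-automorphism. In both algebras, we write $e=\delta^{-1}s_vs_v^*$ and $f=1-e$. Then $\cF(1)=\delta e$ and $\cF(e)=\delta^{-1}1$.

\subsection{Half-braidings and property~(T)}

A unitary half-braiding on an ind-object $Z$ of $\cC$ is a natural family of unitaries $\sigma_X\in(XZ,ZX)$ with $\sigma_{XY}=(1\ot\sigma_Y)(\sigma_X\ot1)$. It defines a $*$-representation
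$$\pi(X)\Omega=(\id\ot\Tr_X)\bigl(\sigma_X^*(1\ot\Omega)\bigr)$$
of the fusion algebra on the Hilbert space $(Z,\eps)$. The completion with respect to all these representations is $C^*(\cC)$. We need the following known facts.

\begin{enumerate}[(F1)]
\item Every state on $C^*(\cC)$ is a vector state of some $\pi$. The map $\al\mapsto\bar\al$ extends to a $*$-anti-automorphism of $C^*(\cC)$. See \cite{NY1} and \cite[Section 2.2]{NY2}.
\item Let $p$ be a symmetric probability measure on $\Irr(\cC)$ whose support $S$ is finite and generating. Put $h=\sum_\al p(\al)d(\al)^{-1}\al$. Then $\cC$ has property~(T) if and only if $1$ is isolated in the spectrum of $h\in C^*(\cC)$. If the spectrum lies in $[-1,1-c]\cup\{1\}$ with $c>0$, then $(S,c)$ is a Kazhdan pair. See \cite[Lemma 3.3]{VV}.
\item Every unitary half-braiding $(Z_0,\sigma)$ for $\cB_{00}$ extends to $\cB$. This means that there are an ind-object $Z_1$ of $\cB_{11}$ and natural, multiplicative unitaries $\sigma_X\in(XZ_j,Z_iX)$ for all $X\in\cB_{ij}$. This is the Morita invariance of the Drinfeld center, see \cite{NY1,NY2}.
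\end{enumerate}
In the setting of (F3), the operators $\pi(X)$ are still multiplicative and $\pi(X)^*=\pi(\bar X)$. We write $Z$ for both $Z_0$ and $Z_1$.

\subsection{Cocycles}

A \emph{cocycle} is a natural family $b_X\in(ZX,X)$ satisfying
$$b_{XY}=b_X\ot1+(\sigma_X^*\ot1)(1\ot b_Y)\;.$$
In particular $b_\eps=0$. On a tensor product $X_1\cdots X_n$, we have $b=b_1+\cdots+b_n$, where
$$b_j=(\sigma_{X_1\cdots X_{j-1}}^*\ot1)(1\ot b_{X_j}\ot1)\;.$$
By naturality, $b_j$ commutes with morphisms acting to the left or to the right of the $j$-th factor. Also, $b_i+\cdots+b_j$ commutes with morphisms acting on $X_i\cdots X_j$.

The endomorphism $\Psi_X=b_X^*b_X$ is natural in $X$. It therefore acts by a scalar $\psi(\al)\geq0$ on the $\al$-isotypic part of $X$. We call $b$ \emph{real} if $b_1^*b_2$ is self-adjoint on every product $XY$. In that case
\begin{equation}\label{eq:polar}
2\,b_1^*b_2=\Psi_{XY}-\Psi_X\ot1-1\ot\Psi_Y\;.
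\end{equation}
Put $\hat b_X=(1\ot s_X^*)(b_X\ot1)\in(Z,X\bar X)$. The equality $b_{X\bar X}s_X=0$ says that
\begin{equation}\label{eq:bend}
\sigma_Xb_X=-(1\ot\hat b_{\bar X})(s_X\ot1)\;.
\end{equation}
Taking norms gives $\psi(\bar\al)=\psi(\al)$. It also follows from \eqref{eq:bend} that, on $v\bar v$,
\begin{equation}\label{eq:gram}
\cF(b_1^*b_2)=-\hat b_{\bar v}^*\,\hat b_{\bar v}\;.
\end{equation}

\begin{lemma}\label{lem:exist}
\begin{enumerate}[(i)]
\item Let $p$ and $h$ be as in (F2) and let $\mu$ be in the spectrum of $h$. There is a real cocycle on $\cC$ with
$$\sum_\al p(\al)\psi(\al)=2(1-\mu)\qquad\text{and}\qquad\Bigl\|\sum_\al p(\al)d(\al)^{-1}\hat b_\al s_\al\Bigr\|=1-\mu\;.$$
\item If $\cC_u$ does not have property~(T), there is a real cocycle on $\cB$ with $\Tr(\Psi_v)=\delta$ and $\hat b_vs_v=0$ for $v\in\{u,\bar u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a state that vanishes on $(h-\mu)^2$. After averaging it with its image under $\al\mapsto\bar\al$, we may assume that it is real on $\Irr(\cC)$. By (F1), we get a unit vector $\Omega\in(Z,\eps)$ with $\pi(h)\Omega=\mu\Omega$ such that all $\varphi_X=(\Omega^*\ot1)\sigma_X^*(1\ot\Omega)$ are self-adjoint. Define the cocycle
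\begin{equation}\label{eq:cobound}
b_X=\Omega\ot1-\sigma_X^*(1\ot\Omega)\;.
\end{equation}
It is real because $b_1^*b_2=\varphi_X\ot1+1\ot\varphi_Y-\varphi_{XY}-1$. The two formulas follow from $\Psi_X=2-2\varphi_X$ and $\hat b_Xs_X=d(X)\Omega-\pi(X)\Omega$.

(ii) By (F2), there are $\mu\in(0,1)$ arbitrarily close to $1$ such that $\mu^2$ is in the spectrum of $\delta^{-2}u\bar u$. For each such $\mu$, choose an eigenvector $\Omega_0$ as in (i), extend the half-braiding by (F3) and put $\Omega_1=(\delta\mu)^{-1}\pi(\bar u)\Omega_0$. This is a unit vector with $\pi(u)\Omega_1=\delta\mu\Omega_0$, and all coefficients $\langle\pi(X)\Omega_j,\Omega_i\rangle$ are real. So \eqref{eq:cobound}, divided by $\sqrt{2-2\mu}$, is a real cocycle on $\cB$ with
$$\Tr(\Psi_v)=\delta\qquad\text{and}\qquad\|\hat b_vs_v\|^2=\delta^2(1-\mu)/2\;.$$
Write $Z=\bigoplus_iH_i\ot i$. For fixed $X$ and irreducible $k$, the half-braiding is given by a unitary between the finite sums $\bigoplus_iH_i\ot(iX,k)$ and $\bigoplus_iH_i\ot(Xi,k)$. Similarly, $b_X$ is a vector in the finite sum $\bigoplus_iH_i\ot(iX,X)$. It stays bounded as $\mu\to1$, by the cocycle identity. We may therefore replace every $H_i$ by its ultraproduct along a sequence $\mu\to1$. All identities pass to the limit.
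\end{proof}

The next lemma is the basis of both criteria. On $X_1X_2X_3X_4$, we write $\Psi_j$, $\Psi_{12}$ and $\Psi_{23}$ for $\Psi$ acting on the indicated factors.

\begin{lemma}\label{lem:square}
Let $b$ be a real cocycle and $X=X_1X_2$. Put $B=b_1-b_2$ and $T(x)=B^*(1\ot x)B$ for $x\in(X,X)$. Write $\check x=(x\ot1)s_X\in(X_1X_2\bar X_2\bar X_1,\eps)$. Then
\begin{equation}\label{eq:square}
\Tr(y^*T(x))=\bigl\langle(\Psi_1+\Psi_2+\Psi_3+\Psi_4-\Psi_{12}-2\Psi_{23})\check x,\check y\bigr\rangle\;.
\end{equation}
For every system of matrix units $(e_{ij})$ in $(X,X)$, we have $\sum_{i,j}\Tr(e_{ij}^*T(e_{ij}))\geq0$.
\end{lemma}

\begin{proof}
By naturality, $(b_2+b_3)s_X=0$ and $(b_1+b_2+b_3+b_4)s_X=0$. Since $b_3$ and $b_4$ commute with $x\ot1$, we get $(b_3-b_4)\check x=((1\ot x)B\ot1)s_X$. Put $b_{12}=b_1+b_2$. Using that $\sum_jb_j\check x=0$, we find
$$\Tr(y^*T(x))=\langle(b_3-b_4)\check x,(b_1-b_2)\check y\rangle=\langle(b_{12}+2b_3)\check x,(b_{12}-2b_2)\check y\rangle\;.$$
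Since $\psi(\bar\al)=\psi(\al)$, applying $\Psi$ to the first three factors of $\check x$ gives $\Psi_4\check x$. By \eqref{eq:polar}, the following equalities thus hold on $\check x$:
$$2b_{12}^*b_3=\Psi_4-\Psi_{12}-\Psi_3\;,\quad2b_2^*b_{12}=\Psi_{12}+\Psi_2-\Psi_1\;,\quad2b_2^*b_3=\Psi_{23}-\Psi_2-\Psi_3\;.$$
Expanding gives \eqref{eq:square}. The sum in the last statement equals $\|\sum_i(1\ot e_{1i})Be_{i1}\|_2^2$.
\end{proof}

\section{A spectral gap criterion with triangles and squares}

\subsection{Statement and notation}

Let $S\subset\Irr(\cC)\setminus\{\eps\}$ be a finite symmetric generating set. For all $\al_1,\al_2,\al_3\in S$, choose an orthonormal basis of $(\al_1\al_2\al_3,\eps)$ and call its elements \emph{triangles}. For all $\al_1,\ldots,\al_4\in S$, choose an orthonormal basis of $(\al_1\al_2\al_3\al_4,\eps)$ in which each element $x$ lies in a single isotypic component $\gamma_x$ of $\al_1\al_2$. We call these elements \emph{squares}, and $\gamma_x$ the \emph{first diagonal} of $x$. In both cases, the $\al_j$ are the \emph{sides}.

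A \emph{weight} assigns a number $\omega(x)\geq0$ to each triangle and square. We require that $\omega$ is constant on triangles, that it only depends on $\gamma_x$ for squares, and that
$$w(\al)=\frac1{3d(\al)}\sum_x\omega(x)\,\#\{\text{sides of $x$ equal to }\al\}$$
is nonzero for all $\al\in S$. Conjugation preserves first diagonals, so $w(\bar\al)=w(\al)$.

As in \cite{VV}, the vertex space is $\cV=\bigoplus_{i\in\Irr(\cC)}\cV_i$, where $\cV_i=\bigoplus_{\al\in S}(i\al,\al)$ has the norm $\|\xi\|_w^2=\sum_\al w(\al)\|\xi_\al\|_2^2$. For $\xi\in\cV_i$, let $\tilde\xi_{\bar\al}\in(\al i,\al)$ be the image of $\xi_{\bar\al}$ under Frobenius reciprocity. If $x$ has sides $\al_1,\al_2,\ldots$, denote by $\partial_j(\xi)x$ the result of applying
$$1\ot\xi_{\al_{j+1}}-\tilde\xi_{\bar\al_j}\ot1\in(\al_j\,i\,\al_{j+1},\al_j\al_{j+1})$$
to the factors $j$ and $j+1$ of $x$. The Laplacian is the positive operator $\Delta$ that preserves every $\cV_i$ and satisfies
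$$\langle\Delta\xi,\xi\rangle_w=\cE(\xi):=\frac16\sum_x\omega(x)\bigl(\|\partial_1(\xi)x\|^2+2\|\partial_2(\xi)x\|^2\bigr)\;.$$
It does not depend on the chosen bases. Its kernel contains the vector $C=(1_\al)_{\al\in S}\in\cV_\eps$.

\begin{theorem}\label{thm:squares}
Assume that $\ker\Delta=\CC C$ and that the smallest nonzero eigenvalue $\lambda_1$ of $\Delta$ satisfies $\lambda_1>1/2$. Then $(S,2-\lambda_1^{-1})$ is a Kazhdan pair for $\cC$.
\end{theorem}

Suppose that triangles have weight $1$ and squares have weight $0$. Cyclic symmetry then gives $\cE(\xi)=\frac12\sum_x\|\partial_1(\xi)x\|^2$ and $w(\al)=d(\al)^{-1}\sum_{\beta,\gamma\in S}\dim(\gamma,\bar\beta\al)$. These are the quadratic form and the weights used in the proof of \cite[Theorem 3.2]{VV}.

\subsection{Proof of Theorem \ref{thm:squares}}

Put $W=\sum_\al w(\al)d(\al)=\|C\|_w^2$ and $p(\al)=w(\al)d(\al)/W$. Let $\mu<1$ be in the spectrum of the corresponding element $h$, and take $b$ as in Lemma \ref{lem:exist}(i). Choose isometries $V_k\in(Z,i_k)$ with $i_k$ irreducible and $\sum_kV_kV_k^*=1$. Define $\xi^k\in\cV_{i_k}$ by $\xi^k_\al=(V_k^*\ot1)b_\al$. Then
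$$\sum_k\|\xi^k\|_w^2=2W(1-\mu)\qquad\text{and}\qquad\sum_k|\langle\xi^k,C\rangle_w|^2=W^2(1-\mu)^2\;.$$
The spectral gap therefore gives
\begin{equation}\label{eq:lower}
\sum_k\cE(\xi^k)\geq\lambda_1W(1-\mu)(1+\mu)\;.
\end{equation}
By \eqref{eq:bend}, we have $1\ot b_\beta-\tilde b_{\bar\al}\ot1=(\sigma_\al\ot1)b_{\al\beta}$. Hence
$$\sum_k\cE(\xi^k)=\frac16\sum_x\omega(x)\langle(\Psi_{12}+2\Psi_{23})x,x\rangle\;.$$
For a triangle, the inner product equals $\psi(\al_3)+2\psi(\al_1)$. By cyclic symmetry, we may replace it by $\sum_j\psi(\al_j)$ without changing the sum.

Now apply Lemma \ref{lem:square} with $X_1=X_2=\bigoplus_{\al\in S}\al$. The squares with first diagonal $\gamma$ correspond to an orthonormal basis of the $\gamma$-isotypic matrix block of $(X,X)$. The lemma says that
$$\sum_{x:\gamma_x=\gamma}\langle(\Psi_{12}+2\Psi_{23})x,x\rangle\leq\sum_{x:\gamma_x=\gamma}\;\sum_{j=1}^4\psi(\al_j)\;.$$
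Altogether, $\sum_k\cE(\xi^k)\leq\frac12\sum_\al w(\al)d(\al)\psi(\al)=W(1-\mu)$. Comparing with \eqref{eq:lower}, we get $\mu\leq\lambda_1^{-1}-1$. The theorem follows from (F2).\qed

\subsection{Two examples without triangles}

\begin{example}
For a group, give triangles weight $0$ and squares weight $1$. Then $\Delta$ is $3/4$ times the normalized Laplacian of the graph on $S$ with edge weights $|sS\cap tS|$. For $\ZZ^d$ with its standard generators, the weight is $2d$ if $t=s$, it is $1$ if $t=-s$, and it is $2$ otherwise. The second eigenvalue of the Markov operator is $(2d-1)/(6d-3)=1/3$. So $\lambda_1=1/2$, and Theorem \ref{thm:squares} is sharp for squares as well.
\end{example}

\begin{example}
Let $\Gamma<\mathrm{PGL}(4,\mathbb{F}_q((X)))$ act simply transitively on the vertices of the building, as in \cite{CS}. Let $S$ be the set of elements that move the base vertex to a neighbour of type $2$. Then $S$ is in bijection with the planes in $\mathbb{F}_q^4$. There are no triangles, because $2+2+2\neq0$ in $\ZZ/4\ZZ$.

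For distinct planes $s,t$ that meet in a line, $s^{-1}t$ has exactly $q+1$ factorizations in $S\cdot S$. The first factors form a pencil, i.e.\ they are the planes between a given line and a given hyperplane. Give weight $1$ to the squares with such a first diagonal, and weight $0$ to all others. Let $M$ be the Markov operator of the Grassmann graph on $S$. Then
$$\tfrac43\Delta=1-\frac13M-\frac23\cdot\frac{1+qM}{q+1}\;.$$
The second eigenvalue of $M$ is $(q-1)/(q(q+1))$, which gives $\lambda_1>1/2$ for all $q\geq3$. So Theorem \ref{thm:squares} applies to the infinite group $\langle S\rangle$, whereas the link of $S$ in the sense of \cite{Zuk,VV} has no edges.
\end{example}

\section{Property~(T) from coherent algebras}

\subsection{Statement and notation}

The following notion is the categorical version of Higman's homogeneous coherent algebras \cite{Hig}. The object $u$ need not be irreducible.

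\begin{definition}
A \emph{coherent algebra} $\cA$ on $u$ is a pair of unital $*$-subalgebras $\cA^+\subset(u\bar u,u\bar u)$ and $\cA^-\subset(\bar uu,\bar uu)$ such that $\cF(\cA^\pm)=\cA^\mp$ and all elements have scalar left and right partial traces. Its \emph{rank} is $r=\dim\cA^\pm$. When $u$ is irreducible, the two endomorphism algebras themselves form the \emph{full} coherent algebra.

We say that $\cA$ is of \emph{Brauer type} if $r=3$ and, for some $\tau\in\{\pm1\}$, the minimal projections of both algebras have traces $1$, $\delta(\delta-\tau)/2$ and $\delta(\delta+\tau)/2-1$.
\end{definition}

The condition on partial traces implies that $e$ is a minimal and central projection of $\cA^\pm$. For every minimal central projection $z\leq f$ of $\cA^\pm$, define
\begin{equation}\label{eq:orbital}
\Delta_z=1-\frac{\delta}{\Tr(z)}\operatorname{Re}\cF(z)\in\cA^\mp\;.
\end{equation}
Then $\Delta_ze=0$. Let $\lambda_1(\cA)$ be the largest number $\lambda$ such that $\Delta_z\geq\lambda f$ for all these $z$ and both signs. For the full coherent algebra, this is the number $\lambda_1(u)$ of the introduction.

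\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $\delta_0(\eta)$ with the following property. Let $\cA$ be a coherent algebra on $u$ of rank $r\geq3$. Assume that one of the following holds.
\begin{enumerate}[(a)]
\item $\lambda_1(\cA)>2\delta/(3(\delta-1))$.
\item $\lambda_1(\cA)\geq1/2+\eta$ and $\delta\geq\delta_0(\eta)$.
\end{enumerate}
If $\cC_u$ does not have property~(T), then $\cA$ is of Brauer type. If in addition $\cA$ is full, then $N=\delta$ is an integer and $\cC_u\simeq\Rep(K)$, where $K$ is $\mathrm{PO}(N)$, $\mathrm{PSO}(N)$ or $\mathrm{PSp}(N)$ and $u\bar u$ corresponds to $M_N(\CC)$.
\end{theorem}

Throughout this section, we assume that $\cC_u$ does not have property~(T) and we fix a cocycle $b$ as in Lemma \ref{lem:exist}(ii). We write
$$\nu=\delta^2\;,\qquad\kappa=\frac1{\nu-1}\;,\qquad\theta=\frac1{\delta-1}\;,\qquad\rho=\frac{1-2\theta}3=1-\frac{2\delta}{3(\delta-1)}\;.$$

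\subsection{Projecting the cocycle onto the coherent algebra}

Let $E$ be the trace preserving conditional expectation onto $\cA^\pm$. It is an orthogonal projection, so it commutes with $\cF$. Define
$$\phi^+=1-\tfrac12E(\Psi_{u\bar u})\;,\quad\phi^-=1-\tfrac12E(\Psi_{\bar uu})\;,\quad G^\pm=\cF(\phi^\mp)\;,\quad\Phi^\pm(x)=\cF^{-1}(\phi^\mp\cF(x))\;.$$
The elements $\phi^\pm$ are self-adjoint, central in $\cA^\pm$ and fixed by $\cF^2$. They satisfy $\phi^\pm e=e$. The maps $\Phi^\pm$ are unital and self-adjoint on $\cA^\pm$. We omit the sign in statements that hold for both signs. For a minimal central projection $z$, we write $\phi z=\phi_zz$ and $z\cA\cong M_{m_z}(\CC)$. We denote by $N_z$ the ordinary trace of the linear map $x\mapsto z\Phi(x)$ on $z\cA$.

\begin{lemma}\label{lem:data}
\begin{enumerate}[(i)]
\item We have $G\geq0$, $Ge=0$, $\Tr(G)=\delta$, $\Tr(\phi)=0$ and $\Phi(e)=G/\delta$.
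\item We have $\phi f\leq(1-\lambda_1(\cA))f$.
\item We have $E(T(x))=4\Phi(x)-2(1-\phi)x$ for $x\in\cA$. In particular, this map is positive, and $N_z\geq m_z^2(1-\phi_z)/2$.
\item If $\phi^\pm f\leq\rho'f$ for both signs, then $\Tr(\phi^3)\geq\frac12(1-\rho')\Tr(\phi^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since partial traces of elements of $\cA$ are scalar, $E(\Psi_v\ot1)=E(1\ot\Psi_{\bar v})=1$. So $\phi=-E(b_1^*b_2)$ by \eqref{eq:polar}, and $G=E(\hat b_v^*\hat b_v)$ by \eqref{eq:gram}. Together with Lemma \ref{lem:exist}(ii), this gives (i). By unitarity of $\cF$, we have $1-\phi_z=\delta^{-1}\Tr(G\Delta_z)$, which gives (ii).

On $v\bar v$, formula \eqref{eq:square} reads
$$T(x)=\Sigma x+x\Sigma-\Psi_{v\bar v}\,x-2\cF^{-1}(\Psi_{\bar vv}\cF(x))\qquad\text{with }\Sigma=\Psi_v\ot1+1\ot\Psi_{\bar v}\;.$$
Applying $E$ gives the formula in (iii). The bound on $N_z$ is the last statement of Lemma \ref{lem:square}. Finally, $\Tr(G\,T(G))\geq0$ means that $2\Tr((\phi^\mp)^3)\geq\Tr((1-\phi^\pm)(G^\pm)^2)$. Since $Ge=0$ and $\|G^\pm\|_2=\|\phi^\mp\|_2$, this proves (iv).
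\end{proof}

\subsection{Proof of Theorem \ref{thm:main} under assumption (a)}\label{sec:a}

By Lemma \ref{lem:data}(ii), assumption (a) implies that
\begin{equation}\label{eq:hyp}
\phi_z<\rho\quad\text{for every minimal central projection $z\leq f$ of $\cA^+$ or $\cA^-$.}
\end{equation}
In this subsection we only assume \eqref{eq:hyp}. The mean of $\phi$ on $f$ is $-\kappa$. So \eqref{eq:hyp} forces $\rho+\kappa=\kappa\delta(\delta-2)/3$ to be positive, and $\delta>2$.

\begin{proposition}
If \eqref{eq:hyp} holds, then $r\leq3$.
\end{proposition}

\begin{proof}
Put $H=\Tr(\phi^2)$. We have $\Tr(f\phi^k)=\Tr(\phi^k)-1$ and $\theta^2(\nu-1)=1+2\theta$. Lemma \ref{lem:data}(iv) gives $\Tr(\phi^3)\geq(1+\theta)H/3$. Therefore
$$0\leq\Tr\bigl(f(\rho-\phi)(\phi+\theta)^2\bigr)\leq(1+\theta)^2-3\theta H\;.$$
So $H\leq\nu/(3(\delta-1))$. For the variance of $\phi$ on $f$, this means that
\begin{equation}\label{eq:var}
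\kappa\Tr(f(\phi+\kappa)^2)\leq\kappa^2\nu(\delta-2)/3\;.
\end{equation}
Let $\Xi^\pm$ be the ordinary trace of the map $x\mapsto\Phi^\pm(x)-\phi^\pm x$ on $\cA^\pm$. As $\Phi^\pm$ is conjugate to multiplication by $\phi^\mp$, we have $\Xi^++\Xi^-=0$. Assuming $r\geq4$, we show that $\Xi>0$ for both signs, which is absurd.

We have $\Xi=-1+\sum_{z\leq f}(N_z-m_z^2\phi_z)$. By Lemma \ref{lem:data}(iii) and \eqref{eq:hyp},
$$2(N_z-m_z^2\phi_z)\geq m_z^2(1-3\phi_z)>2\theta\,m_z^2\;.$$
Choose $z_0\leq f$ for which $\phi_0=\phi_{z_0}$ is minimal, so that $\phi_0\leq-\kappa$. If $m_{z_0}\geq2$, we get $2\Xi>4-2$. So assume that $m_{z_0}=1$, and write $N_0=N_{z_0}$. The other blocks have total dimension $r-2\geq2$. On one of them, $\phi$ is at most the mean $\bar\phi$ of $\phi$ on $f-z_0$. Hence
\begin{equation}\label{eq:Xi}
2\Xi>2\theta+(1-3\bar\phi)+2(N_0-\phi_0)-2\;.
\end{equation}
Write $\bar\phi=\kappa(x-1)$ and $\phi_0=-\kappa(y+1)$ with $x,y\geq0$. With $d_0=\Tr(z_0)$, we have $(1-\kappa d_0)x=\kappa d_0y$. By \eqref{eq:hyp} and \eqref{eq:var},
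$$3x<\delta(\delta-2)\qquad\text{and}\qquad3xy\leq\nu(\delta-2)\;.$$
Inserting $2N_0\geq1-\phi_0$ in \eqref{eq:Xi} gives $2\Xi>\kappa(2\delta+8-3(x-y))$. We may thus assume that $3(x-y)>2\delta+8$.

By Lemma \ref{lem:data}(iii), $\Phi(z_0)=1-\Phi(1-z_0)\leq1-\frac12(1-\phi)(1-z_0)$. Therefore
$$d_0(1-N_0)=\Tr((1-z_0)\Phi(z_0))\leq\tfrac12(\nu-d_0-d_0\phi_0)\;.$$
So $2N_0\geq3+\phi_0-\nu\kappa(1+y/x)$. Inserting this in \eqref{eq:Xi}, and using that $\nu>3x$, we get
\begin{align*}
2\Xi\,x/\kappa&>(x-y)(\nu-3x)+(2\delta+4)x-2xy\\
&\geq\tfrac13(2\delta+8)(\nu-3x)+(2\delta+4)x-\tfrac23\nu(\delta-2)=4(\nu-x)>0\;.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:three}
Assume \eqref{eq:hyp} and $r=3$. There is a $\tau\in\{\pm1\}$ such that, in both algebras, $f=P+Q$ for minimal projections $P,Q$ with
$$G=\frac{2P}{\delta-\tau}\;,\qquad\phi=e+\frac{\tau(P-Q)}{\delta-\tau}\;,\qquad\Tr(PT(P))=\Tr(QT(Q))=0\;.$$
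In particular, $\cA$ is of Brauer type.
\end{proposition}

\begin{proof}
The orthogonal complement of $\{1,e\}$ in $\cA^+$ is spanned by a self-adjoint $R$ with $R^2=f+aR$ for some real $a$. Define $R'\in\cA^-$ and $a'$ in the same way. Write
$$\phi^+=e-\kappa f-cR\qquad\text{and}\qquad\phi^-=e-\kappa f-c'R'\;.$$
If $c=c'=0$, then $2\Xi^\pm\geq2(1+3\kappa)-2>0$ in the notation of the previous proof, which is impossible. Since $G^\pm$ is self-adjoint, it follows that $\cF(R)=\pm R'$. We choose $R'$ so that $\cF$ exchanges $R$ and $R'$. Then
$$G^+=\delta\kappa f-c'R\qquad\text{and}\qquad G^-=\delta\kappa f-cR'\;.$$
Each formula below has a counterpart with primed and unprimed symbols exchanged. Put
$$k=1-3\kappa\;,\qquad\ell=2c'/\delta-c\;,\qquad g=-6\kappa-ca-2c'a'\;,\qquad U=\rho+\kappa\;.$$
Note that $k=\kappa(\nu-4)=3U(1+2/\delta)>0$.

The symmetric form $\beta(x,y)=\frac\kappa2\Tr(yT(x))$ satisfies $\beta(f,f)=k$, $\beta(f,R)=\ell$ and $\beta(R,R)=g-k$, by Lemma \ref{lem:data}(i) and (iii). Let $\zeta$ be an eigenvalue of $R$ on $f$. Then $\zeta^2=1+a\zeta$, the other eigenvalue is $-1/\zeta$, and $f+\zeta R$ is a positive multiple of a minimal projection. Hence
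\begin{equation}\label{eq:beta}
0\leq\beta(f+\zeta R,f+\zeta R)=k+2\zeta\ell+\zeta^2(g-k)=\zeta(2\ell-ka+g\zeta)\;.
\end{equation}
The two eigenvalues have opposite signs. So $g\geq0$, and $ka=2\ell+gy$ for some $y$ between them.

By \eqref{eq:hyp}, we have $-c\zeta<U$. We claim that also $-c'\zeta<U$. Suppose that $\varrho=-c'\zeta\geq U$. Positivity of $G^+$ at the eigenvalue $-1/\zeta$ gives $\varrho\leq\delta\kappa\zeta^2$. The eigenvalues of $-c'R'$ on $f$ have product $-c'^2$, and the positive one is smaller than $U$. So their sum satisfies $-c'a'<U-c'^2/U$. Since $1+3\kappa-3U=2\theta$, inequality \eqref{eq:beta} gives
\begin{align*}
0&\leq k-4\varrho/\delta-c\zeta(1+\zeta^2)-\zeta^2(1+3\kappa+2c'a')\\
&<k+U-4\varrho/\delta-2\theta\zeta^2-2\varrho^2/U\;\leq\;k-3U(1+2/\delta)=0\;.
\end{align*}
This proves the claim. It follows that $k+3\zeta(c+2c'/\delta)>0$ for both eigenvalues, so that
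\begin{equation}\label{eq:bracket}
k+3y(c+2c'/\delta)>0\;.
\end{equation}
The product of the eigenvalues of $G^+$ on $f$ is $\nu\kappa^2-\delta\kappa c'a-c'^2\geq0$. Multiply by $k/(\nu\kappa)$, and substitute $ka=2\ell+gy$ and $k+4\kappa=\nu\kappa$. This gives
$$J:=\kappa k+c'\ell'-c'gy/\delta\geq0\;.$$
On the other hand, $k(g+g')=-12\kappa k-3c(2\ell+gy)-3c'(2\ell'+g'y')$. This can be rewritten as
$$g\bigl(k+3y(c+2c'/\delta)\bigr)+g'\bigl(k+3y'(c'+2c/\delta)\bigr)+6(J+J')=0\;.$$
By \eqref{eq:bracket}, we conclude that $g=g'=J=J'=0$. So equality holds in \eqref{eq:beta}, and
$$ca=c'a'=-2\kappa\;,\qquad c\ell=c'\ell'=-\kappa k\;.$$
The last equations give $c'=\tau c$ with $\tau=\pm1$, and $c^2=\kappa^2\delta(\delta+2\tau)$. Then $\phi^2f=(\kappa^2+c^2)f=(\delta-\tau)^{-2}f$ and $G=(\delta-\tau)^{-1}f+\tau\phi f$. The formulas for $\phi$ and $G$ follow. Finally, $\Tr(G)=\delta$ gives $\Tr(P)=\delta(\delta-\tau)/2$.
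\end{proof}

\begin{proposition}
Assume \eqref{eq:hyp} and $r=3$, and assume that $\cA$ is full. Then $\cC_u\simeq\Rep(K)$ with $K$ as in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Since $\cA$ is full, $E=\id$ and $\hat b_v^*\hat b_v=G$. Put $\Theta=1-2P$ in both algebras. From $\cF(G)=\phi$, we get $\cF(\Theta)=\tau\Theta$.

For projections $x$ and $y$, we have $\|(1\ot x)By\|_2^2=\Tr(yT(x))$, and this expression is symmetric in $x$ and $y$. As $T(e)=4G/\delta$ is a multiple of $P$, Proposition \ref{prop:three} shows that $B=b_1-b_2$ anticommutes with $\Theta$. Since $b_1+b_2$ commutes with $\Theta$, we get
\begin{equation}\label{eq:swap}
b_2=(1\ot\Theta)\,b_1\,\Theta\;.
\end{equation}
Let $M=u\bar u$, with multiplication $m=1\ot t_u^*\ot1$. On $M$, we have $b_1=(\hat b_u\ot1)m^*$. By \eqref{eq:bend}, we also have $b_2=-\sigma_M^*(1\ot\hat b_u)m^*$. Both $b_M^*b_M=2-2\phi$ and $B^*B=2+2\phi$ are invertible on $f$. So $(1\ot P)b_1P=\frac12b_MP$ and $(1\ot P)b_1Q=\frac12BQ$ are nonzero. Hence
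\begin{equation}\label{eq:gen}
Pm(P\ot P)\neq0\qquad\text{and}\qquad Qm(P\ot P)\neq0\;.
\end{equation}

\emph{The category $\cC_u$ is symmetric.} Bending the last leg in \eqref{eq:swap} gives
$$\sigma_v^*(1\ot\hat b_{\bar v})=\tau(\hat b_v\ot1)(1\ot\Theta)(\Theta\ot1)\;.$$
Write $\Theta_j$ for $\Theta$ acting on the factors $j$ and $j+1$ of $u\bar uu\bar u$. Applying the last formula twice, we find
$$\sigma_M^*(1\ot\hat b_u)=(\hat b_u\ot1)Y\qquad\text{with }Y=\Theta_2\Theta_1\Theta_3\Theta_2\;.$$
So $\sigma$ restricts to a unitary half-braiding for $\cC_u$ on the range $W\cong P$ of $\hat b_u$. By naturality, $\sigma_W^*(\hat b_u\ot\hat b_u)=(\hat b_u\ot\hat b_u)Y$. Since $Y^2=1$, we have $\sigma_W^2=1$ on $WW$.

The induced braidings between tensor powers of $W$ are thus symmetric. They are natural in one variable, and hence in both. By \eqref{eq:gen}, $W$ generates $\cC_u$, so they define a unitary symmetry on $\cC_u$. Its twist is trivial because $W\subset WW$. By the Doplicher--Roberts theorem \cite{DR}, we have $\cC_u\simeq\Rep(K)$ for a compact group $K$, and the symmetry corresponds to the flip. The group $K$ is infinite, because $\cC_u$ does not have property~(T).

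\emph{Identification of $K$.} The Q-system $M$ is now a finite-dimensional $C^*$-algebra on which $K$ acts faithfully. It decomposes as $\CC\oplus P\oplus Q$, with inequivalent irreducible summands. Identify $W$ with $P$. Up to a common positive factor,
$$b_1^*(x\ot y)=xy\qquad\text{and}\qquad b_2^*(x\ot y)=-yx\qquad\text{for }x\in P,\;y\in M\;.$$
As $b_M$ is injective on $P\oplus Q$, neither $P$ nor $Q$ is central. So $M=M_N(\CC)$ with $N=\delta$, and $K\subset\mathrm{PU}(N)$.

Equation \eqref{eq:swap} says that $\Theta(xy)=\Theta(y)\Theta(x)$ for $x\in P$ and $y\in M$. By \eqref{eq:gen}, $P$ generates $M$ as a unital algebra. So $\Theta$ is an involutive anti-automorphism. It preserves adjoints, because $P$ and $Q$ have different dimensions and are therefore self-adjoint subspaces. Its centralizer in $\mathrm{PU}(N)$ is thus conjugate to $\mathrm{PO}(N)$ or $\mathrm{PSp}(N)$, with complexified Lie algebra $P$. The group $K$ lies in this centralizer. Its complexified Lie algebra is a nonzero subrepresentation of $P$, and hence equals $P$. So $K$ is open in the centralizer.
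\end{proof}

\subsection{Proof of Theorem \ref{thm:main} under assumption (b)}

We may assume that $\eta\leq1/2$. We show that \eqref{eq:hyp} holds when $\delta$ is large, after which Section \ref{sec:a} applies. To do so, we replace squares by polygons with $2n$ sides. Write $C=2/\eta$ and $|x|_q=(\nu^{-1}\Tr(|x|^q))^{1/q}$.

\begin{lemma}\label{lem:polygon}
Assume that $\lambda_1(\cA)\geq1/2+\eta$. Let $A\in\cA^\pm$ be positive with $\cF^2(A)=A$. Put $\chi=\cF(A)$ and $\chi_e=\Tr(A)/\delta$. For every even $n\geq1/\eta$, we have
$$\Tr(\chi^n)\leq C\chi_e^n\qquad\text{or}\qquad|\chi|_n\leq C|\chi|_2\;.$$
\end{lemma}

\begin{proof}
By symmetry, take $A\in\cA^+$. Note that $\chi$ is self-adjoint and $\chi e=\chi_ee$. Let $m_n\in(M,M^{\ot n})$ be the iterated multiplication of $M=u\bar u$, and put $y_n=m_n^*s_u$. The Fourier transform turns convolution into multiplication:
\begin{align*}
\cF\bigl(m_n(A_1\ot\cdots\ot A_n)m_n^*\bigr)&=\cF(A_1)\cdots\cF(A_n)\;,\\
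y_n^*(A_1\ot\cdots\ot A_n)y_n&=\Tr\bigl(\cF(A_1)\cdots\cF(A_n)\bigr)\;.
\end{align*}
In particular, $A^{*l}:=m_lA^{\ot l}m_l^*=\cF^{-1}(\chi^l)$ is a positive element of $\cA^+$.

View $M^{\ot n}$ as a product of $2n$ factors $u$ and $\bar u$. For $0\leq j<n$, define
$$\beta_j=\bigl(1\ot(A^{1/2})^{\ot n}\bigr)\,b_{2j+1}\,y_n\;.$$
Since $b_u\ot1=(\hat b_u\ot1)m_2^*$, the vector $\beta_j$ equals, up to a half-braiding,
$$\bigl((A^{1/2})^{\ot j}\ot\hat b_u\ot(A^{1/2})^{\ot(n-j)}\bigr)y_{n+1}\;.$$
Since $E(\hat b_u^*\hat b_u)=G^+$ and $\cF(G^+)=\phi^-$, we get $\|\beta_j\|^2=\Tr(\phi^-\chi^n)$.

In $y_n$, the factors $2i$ and $2i+1$ are joined by a cup. So $(b_{2i}+b_{2i+1})y_n=0$. For $j<j+l<n$, it follows that
$$\beta_j-\beta_{j+l}=(b_{2j+1}+\cdots+b_{2j+2l})\,(A^{1/2})^{\ot n}y_n\;.$$
By naturality of $\Psi$, the $l$ copies of $M$ involved may be merged into one. This gives
$$\|\beta_j-\beta_{j+l}\|^2=\Tr\bigl(\chi^{n-l}\cF(\Psi_MA^{*l})\bigr)=2\Tr\bigl((1-\phi^+)A^{*l}A^{*(n-l)}\bigr)\;.$$
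The inequality $\sum_{i<j}\|\beta_i-\beta_j\|^2\leq n\sum_j\|\beta_j\|^2$ now becomes
\begin{equation}\label{eq:polygon}
\sum_{l=1}^{n-1}\Tr\bigl((1-\phi^+)A^{*l}A^{*(n-l)}\bigr)\leq n\Tr(\phi^-\chi^n)\;.
\end{equation}
Put $\lambda=1/2+\eta$ and $T_l=\Tr(\chi^l)$. By Lemma \ref{lem:data}(ii), the $l$-th term on the left is at least
$$\lambda\Tr(fA^{*l}A^{*(n-l)})=\lambda(T_n-T_lT_{n-l}/\nu)\;.$$
The right hand side is at most $n((1-\lambda)T_n+\chi_e^n)$. We have $(n-1)\lambda-n(1-\lambda)\geq n\eta$. By H\"older's inequality, $|T_lT_{n-l}|\leq\nu^2|\chi|_1|\chi|_{n-1}^{n-1}\leq\nu^2|\chi|_2|\chi|_n^{n-1}$. So \eqref{eq:polygon} yields
$$\eta\,|\chi|_n^n\leq\chi_e^n/\nu+|\chi|_2\,|\chi|_n^{n-1}\;.$$
One of the two terms on the right is at least half of the left hand side.
\end{proof}

Let $D$ be the smallest trace of a nonzero projection below $f$ in $\cA^+$ or $\cA^-$. Fix an even $n_0\geq\max(4,1/\eta)$ and put $D_0=\max(4^{n_0}C,16C^6)$.

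\medskip\noindent\emph{Step 1. If $D>D_0$ and $\delta\geq9$, then \eqref{eq:hyp} holds.}
As $\rho\geq1/4$, it suffices to exclude that $\phi_z\geq1/4$ for some $z\leq f$. Suppose that this happens in $\cA^\pm$, and apply Lemma \ref{lem:polygon} with $A=G^\mp$ and $n=n_0$. Then $\chi=\phi^\pm$ and $\chi_e=1$. The first alternative gives $4^{-n_0}D\leq C$, which is false.

So the second alternative holds. By Lemma \ref{lem:data}(ii) and (iv),
$$\tfrac14|\chi|_2^2\leq|\chi|_3^3\leq C^3|\chi|_2^3\;.$$
But $\|A\|\leq\delta/D$, so that $|\chi|_2^2=\Tr(A^2)/\nu\leq1/D$. We get $D\leq16C^6$, which is false as well.

\medskip\noindent\emph{Step 2. If $D\leq D_0$, then $\delta$ is bounded in terms of $\eta$.}
Take a minimal projection $p\leq f$ of trace $D$, with central support $z$ and matrix units $e_{ij}$ for $z\cA$ such that $e_{11}=p$. The morphisms $(e_{1i}\ot1)(1\ot t_v)$ go from $v$ to an object of dimension $D\delta$. Because partial traces are scalar, they are nonzero multiples of isometries with orthogonal ranges. Hence $m_z\leq D$ and $\Tr(z)\leq D_0^2$.

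Put $A=z+\cF^2(z)$ and $\chi=\cF(A)=\chi_e(1-\Delta_z)$. Since $\Delta_z\geq\frac12f$, the projection $e$ is a spectral projection of $\chi$. Fix an integer $k>16C^2$, and let $V$ be the space of real polynomials in $\chi$ of degree less than $k$. The support of $\cF^{-1}(\chi^l)=m_lA^{\ot l}m_l^*$ has trace at most $(2D_0^2)^l$. So every element of $\cF^{-1}(V)$ has a support of trace at most $L=k(2D_0^2)^k$.

Let $\vartheta$ be uniformly distributed on the unit sphere of $\mathbb{R}^k$. Fix an even $n\geq1/\eta$ with $\mathbb{E}(\vartheta_1^n)\geq2^{-n}$. All of $k$, $L$ and $n$ depend only on $\eta$. We claim that $\nu\leq CL^{n/2}$. Suppose not.

If $\dim V<k$, then $V$ contains every real polynomial in $\chi$, and in particular $e$. But $\cF^{-1}(e)=\delta^{-1}1$ has a support of trace $\nu>L$. So $\dim V=k$.

For $x\in V$, write $\cF^{-1}(x)=A_+-A_-$ as the difference of its positive and negative parts. Both are fixed by $\cF^2$. Put $x_\pm=\cF(A_\pm)$. By the Cauchy--Schwarz inequality, $\Tr(A_\pm)/\delta\leq\sqrt L\,|x_\pm|_2$. Since $\nu>CL^{n/2}$, both alternatives of Lemma \ref{lem:polygon} give $|x_\pm|_n\leq C|x_\pm|_2$. Therefore
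$$|x|_n\leq2C|x|_2\qquad\text{for all }x\in V\;.$$
Now take a basis $x_1,\ldots,x_k$ of $V$ that is orthonormal for $|\cdot|_2$. These are commuting self-adjoint elements. By rotation invariance of $\vartheta$ and Jensen's inequality,
$$\mathbb{E}\,\Bigl|\sum_j\vartheta_jx_j\Bigr|_n^n=\mathbb{E}(\vartheta_1^n)\;\nu^{-1}\Tr\Bigl(\bigl(\textstyle\sum_jx_j^2\bigr)^{n/2}\Bigr)\geq(\sqrt k/2)^n>(2C)^n\;.$$
This contradiction proves the claim.

\medskip
Steps 1 and 2 show that \eqref{eq:hyp} holds as soon as $\delta\geq9$ and $\delta^2>CL^{n/2}$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Applications and optimality}

\subsection{A criterion in terms of dimensions}

Corollary \ref{cor:C}, apart from its last sentence, follows from Theorem \ref{thm:main} and the next lemma.

\begin{lemma}\label{lem:dim}
Let $D^\pm$ be the smallest trace of a nonzero projection below $f$ in $\cA^\pm$. Then
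$$\lambda_1(\cA)\geq\frac\delta{\delta-1}-\frac\delta{\sqrt{D^+D^-}}\;.$$
\end{lemma}

\begin{proof}
Let $z\leq f$ be a minimal central projection of $\cA^\pm$ and put $\chi=1-\Delta_z$. Then $\chi e=e$, $\Tr(\chi)=0$ and $\Tr(\chi^2)\leq\nu/D^\pm$. Since $\theta^2(\nu-1)=1+2\theta$, we get $\Tr(f(\chi+\theta)^2)=\Tr(\chi^2)$. Every spectral projection of $\chi$ below $f$ has trace at least $D^\mp$. So $(\chi+\theta)f\leq\delta(D^+D^-)^{-1/2}f$.
\end{proof}

\subsection{Optimality of the constants}

If $K$ is an infinite compact group, $\Rep(K)$ does not have property~(T). This applies to the exceptions in Theorem \ref{thm:B}, and also to the following examples. None of these examples is of Brauer type.

For the $27$-dimensional representation of $E_6$, the summands of $u\bar u$ have dimensions $1,78,650$. For a half-spin representation of $\mathrm{Spin}(10)$, they have dimensions $1,45,210$. In both cases $D=3(\delta-1)$. Lemma \ref{lem:dim} and Theorem \ref{thm:main} together give $\lambda_1(u)=2\delta/(3(\delta-1))$. So the strict inequalities in Theorem \ref{thm:B}(a) and in Corollary \ref{cor:C} are necessary.

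Next, let $\mathrm{SU}(n)\wr\ZZ/2\ZZ$ act on $u=\CC^n\ot\CC^n$, with $n\geq3$. Then $\delta=n^2$, and the summands of $u\bar u$ have dimensions $1$, $2(\delta-1)$ and $(\delta-1)^2$. By Lemma \ref{lem:dim},
$$\lambda_1(u)\geq\frac\delta{2(\delta-1)}>\frac12\;.$$
Since $\delta$ is unbounded, the constant $1/2$ in Theorem \ref{thm:B}(b) and the constant $2$ in Corollary \ref{cor:C} cannot be lowered.

\subsection{Quantum automorphism groups}

For a compact quantum group $\mathbb{G}$ of Kac type, property~(T) of $\Rep(\mathbb{G})$ is equivalent to property~(T) of the discrete dual $\widehat{\mathbb{G}}$, see the references in \cite[Section 5]{VV}. Theorem \ref{thm:main} thus yields property~(T) for discrete quantum groups whose intertwiner spaces are unknown.

\begin{corollary}\label{cor:srg}
There is a constant $n_0$ with the following property. Let $X$ be a vertex transitive, primitive strongly regular graph on $n\geq n_0$ vertices. Assume that both $X$ and its complement have smallest eigenvalue at most $-3$, and that neither has valency $(n\pm\sqrt n)/2$. Then the dual of the quantum automorphism group of $X$ has property~(T).
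\end{corollary}

\begin{proof}
Let $\mathbb{G}$ be the quantum automorphism group. Then $C(X)$ is a connected Q-system that generates $\Rep(\mathbb{G})$. So $C(X)=u\bar u$ with $\delta=\sqrt n$ and $\cC_u=\Rep(\mathbb{G})$. The Bose--Mesner algebra of $X$, with the matrix product and with the entrywise product, is a coherent algebra $\cA$ of rank $3$. The assumption on the valencies says that it is not of Brauer type.

For commutative $\cA$, the value of $\Delta_z$ on $z'$ equals the value of $\Delta_{z'}$ on $z$. So $\lambda_1(\cA)$ is the smaller of the spectral gaps of the normalized Laplacians of $X$ and its complement. The eigenvalues $k>x>y$ of a primitive strongly regular graph satisfy $k+xy>0$, because this is the number of common neighbours of two nonadjacent vertices. Hence $x/k<1/|y|\leq1/3$. We get $\lambda_1(\cA)>2/3$, and Theorem \ref{thm:main}(b) applies.
\end{proof}

Part (a) applies to small graphs in the same way. For the Higman--Sims graph, $\delta=10$ and $\lambda_1(\cA)=10/11>20/27$. This gives property~(T) for an infinite discrete quantum group directly from the spectrum of the graph. That example was already known, through its relation with quantum $\mathrm{SO}(5)$, see the introduction of \cite{RV}.

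The constant $\delta_0(\eta)$ produced by our proof is effective but very large. For smaller $\delta$, we have not settled the range between the two thresholds.

\begin{question}
Let $u$ be irreducible with $\dim(u\bar u,u\bar u)\geq3$ and $\lambda_1(u)>\delta/(2(\delta-1))$. If $\cC_u$ does not have property~(T), must it be the representation category of a compact Lie group?
\end{question}

\begin{thebibliography}{KRVV17}\setlength{\itemsep}{0mm}\small

\bibitem[Ara17]{Ara} Y.~Arano, \emph{Comparison of unitary duals of Drinfeld doubles and complex semisimple Lie groups}, Commun. Math. Phys. \textbf{351} (2017), 1137--1147.

\bibitem[BS97]{BS} W.~Ballmann and J.~\'Swi\k{a}tkowski, \emph{On $L^2$-cohomology and property~(T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. \textbf{7} (1997), 615--645.

\bibitem[CS98]{CS} D.I.~Cartwright and T.~Steger, \emph{A family of $\tilde A_n$-groups}, Israel J. Math. \textbf{103} (1998), 125--140.

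\bibitem[CLP20]{CLP} D.~Cushing, S.~Liu and N.~Peyerimhoff, \emph{Bakry--\'Emery curvature functions on graphs}, Canad. J. Math. \textbf{72} (2020), 89--143.

\bibitem[DGG24]{DGG} K.~Das, M.~Ghosh and S.~Ghosh, \emph{Positivstellensatz for $C^*$-tensor categories}, arXiv:2410.12141.

\bibitem[DR89]{DR} S.~Doplicher and J.E.~Roberts, \emph{A new duality theory for compact groups}, Invent. Math. \textbf{98} (1989), 157--218.

\bibitem[Fim10]{Fim} P.~Fima, \emph{Kazhdan's property~(T) for discrete quantum groups}, Internat. J. Math. \textbf{21} (2010), 47--65.

\bibitem[Hig87]{Hig} D.G.~Higman, \emph{Coherent algebras}, Linear Algebra Appl. \textbf{93} (1987), 209--239.

\bibitem[Kat04]{Kat} N.M.~Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in ``Contributions to automorphic forms, geometry, and number theory'', Johns Hopkins Univ. Press, 2004, pp.\ 521--560.

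\bibitem[KS97]{KS} N.J.~Korevaar and R.M.~Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997), 333--387.

\bibitem[KRVV17]{KRVV} D.~Kyed, S.~Raum, S.~Vaes and M.~Valvekens, \emph{$L^2$-Betti numbers of rigid $C^*$-tensor categories and discrete quantum groups}, arXiv:1701.06447.

\bibitem[Mok95]{Mok} N.~Mok, \emph{Harmonic forms with values in locally constant Hilbert bundles}, J. Fourier Anal. Appl., Special Issue (1995), 433--453.

\bibitem[NY16]{NY1} S.~Neshveyev and M.~Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Commun. Math. Phys. \textbf{345} (2016), 385--434.

\bibitem[NY18]{NY2} S.~Neshveyev and M.~Yamashita, \emph{A few remarks on the tube algebra of a monoidal category}, arXiv:1511.06332.

\bibitem[Oza16]{Oza} N.~Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property~(T)}, J. Inst. Math. Jussieu \textbf{15} (2016), 85--90.

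\bibitem[Pop99]{Pop} S.~Popa, \emph{Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property~(T)}, Doc. Math. \textbf{4} (1999), 665--744.

\bibitem[PV15]{PV} S.~Popa and S.~Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and $C^*$-tensor categories}, Commun. Math. Phys. \textbf{340} (2015), 1239--1280.

\bibitem[RV22]{RV} L.~Rollier and S.~Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, arXiv:2209.03770.

\bibitem[SX91]{SX} P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem[Sha00]{Sha} Y.~Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\bibitem[VV18]{VV} S.~Vaes and M.~Valvekens, \emph{Property~(T) discrete quantum groups and subfactors with triangle presentations}, arXiv:1804.04006.

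\bibitem[\.Zuk03]{Zuk} A.~\.Zuk, \emph{Property~(T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. \textbf{13} (2003), 643--670.

\end{thebibliography}
\end{document}
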